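\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\def\C{\mathbb{C}}
\def\cC{{\mathcal C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Whitney regularity and Zariski's discriminant criterion: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fern\'andez de Bobadilla, Snoussi and Spivakovsky showed that an irreducible complex surface germ, singular along a smooth curve, is Whitney regular exactly when its generic projection to a plane has a smooth discriminant. We give a short proof which quotes no theorem of equisingularity theory. One implication comes from Cauchy's theorem on an annulus. The other comes from the fact that a holomorphic function of two variables has no isolated zero.
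\end{abstract}

\section{Introduction}

A surface which is singular along a smooth curve can be regarded as a family of curves. There are two classical ways to say that this family is equisingular: one can impose Whitney's conditions along the singular curve, or ask that a generic projection to a plane have a smooth discriminant. O.~Zariski showed that they agree for families of plane curves \cite{Zariski}.

In higher codimension the surface need not be Cohen--Macaulay, and the special curve may have an embedded point. J.~Fern\'andez de Bobadilla, J.~Snoussi and M.~Spivakovsky proved that the two conditions still agree for every irreducible surface germ of this kind \cite[Theorem 3.1]{FSS}. Both of their implications rest on B.~Teissier's characterization of Whitney's conditions by polar multiplicities \cite[Theorem V.1.2]{Teissier}. They also use the classification of normal quasi-ordinary singularities, the connectedness of certain hyperplane sections, and a Rolle-type lemma obtained from Euler characteristics.

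The aim of this note is to prove the same theorem without any of these tools. From the theory of analytic sets we take only the textbook description of a germ as a branched covering. Whitney's conditions say that the slope of a secant varies slowly on each curve of the family. By Cauchy's theorem, its mean value on a circle does not depend on the radius. Together these facts keep the slope bounded, and this excludes ramification away from the singular curve. For the converse, one projection gives a Puiseux parametrization, and a second one shows that its leading coefficient does not vanish.

The smoothness of the normalization and the constancy of the multiplicity follow from the argument. We do not revisit the results of \cite{FSS} on topological triviality and on modifications.

\section{Equisingularity and transversal projections}

Throughout, $(S,0)\subset(\C^N,0)$ is a reduced irreducible surface germ whose singular locus $\cC$ is a smooth curve. The two definitions below are those of \cite{FSS}.

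\begin{definition}
The germ $(S,0)$ is \textbf{Whitney regular} if, whenever $P_k\in S\setminus\cC$ and $Q_k\in\cC\setminus\{0\}$ tend to $0$, the tangent planes $T_{P_k}S$ tend to $T$ and the directions of the lines $(P_kQ_k)$ tend to $l$, one has
$$(a)\quad T_0\cC\subset T,\qquad\qquad (b)\quad l\subset T.$$
\end{definition}

These conditions are invariant under holomorphic changes of coordinates. We may allow $Q_k=0$, since replacing it by a point of $\cC\setminus\{0\}$ of norm at most $|P_k|/k$ does not change $l$.

\begin{definition}
A point of $S$ is \textbf{critical} for a finite map $S\to\C^2$ if the map is not a local isomorphism there. The \textbf{discriminant} is the image of the set of critical points. The germ $(S,0)$ satisfies \textbf{Zariski's discriminant criterion} if the restriction to $S$ of a generic linear map $\C^N\to\C^2$ has a smooth discriminant.
\end{definition}

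For complete intersections, Brian\c{c}on, Galligo and Granger compared the two notions through the L\^e--Greuel formula \cite[Theorem III.5]{BGG}. Earlier, J.~Stutz had related Whitney's conditions in codimension one to tangent cones and Puiseux series \cite{Stutz1,Stutz2}. Among the works following \cite{FSS}, Silva and Snoussi characterize Whitney regularity by Milnor numbers and multiplicities \cite{SS}, relying on Hironaka's equimultiplicity theorem \cite{Hironaka} and on a numerical criterion for topological triviality. Bengu\c{s}-Lasnier, Gaffney and Rangachev treat families of reduced curves over bases of any dimension, using multiplicities and integral closures of modules \cite{BGR}. None of these results is used below.

\medskip

Call a linear map $p:\C^N\to\C^2$ \textbf{transversal} if its kernel meets the tangent cone of $S$ only at $0$. Equivalently, $|P|\le K|p(P)|$ on $S$ near $0$, for some constant $K$. The tangent cone is an algebraic cone of dimension two, so a generic $p$ is transversal.

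A transversal $p$ is injective on $T_0\cC$. Hence there are linear coordinates $(x,y,z)\in\C\times\C\times\C^{N-2}$ in which $p=(x,y)$ and $\cC$ is a graph $y=\alpha(x)$, $z=\beta(x)$. Replace $y$ by $y-\alpha(x)$, in the source and in the target, and replace $z$ by a small multiple of $z-\beta(x)$. In these \textbf{adapted coordinates},
\begin{equation}\label{adapted}
\begin{gathered}
p(x,y,z)=(x,y),\qquad \cC=\{y=0,\ z=0\},\\
|z|<|y|\quad\text{on } (S\cap\{x=0\})\setminus\{0\}.
\end{gathered}
\end{equation}

We recall the description of $S$ as a branched covering \cite[Chapter 1]{Chirka}. There is an integer $d$ such that, for every small disc $D$ centered at $0$, the part of $S$ above $D\times D$ is a bounded representative with the following properties.
\begin{itemize}
\item The map $p:S\to D\times D$ is proper, open and onto. Its fibers have at most $d$ points, and $p^{-1}(0)=\{0\}$.
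\item The complement in $S$ of a nowhere dense analytic subset is connected.
\end{itemize}
The second property is where irreducibility enters. Since $p$ is proper and open, the function
$$\varphi(x,y)=\max\{|z| : (x,y,z)\in S\}$$
is continuous on $D\times D$.

The discriminant of $p$ contains $p(\cC)=\{y=0\}$, and it has no interior by Sard's theorem. It is therefore smooth if and only if it equals $\{y=0\}$ near $0$, that is, if and only if
\begin{equation}\label{unram}
\text{near $0$, the map $p$ is a local isomorphism at each point of $S\cap\{y\ne0\}$.}
\end{equation}

The next example explains why two projections will be needed in one half of the proof.

\begin{example}
The surface parametrized by $(x,y,z_1,z_2)=(a,t^3,t^5,at^2)$ is not Whitney regular \cite[Section 4]{FSS}. Nevertheless the projection $(x,y)$ is transversal and has a smooth discriminant. The defect is detected by the transversal projections $(x,y+cz_2)$, $c\ne0$. They have Jacobian $t(3t+2ca)$, so they ramify along a second curve.
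\end{example}

\section{Equivalence of the two criteria}

\begin{theorem}[{\cite[Theorem 3.1]{FSS}}]\label{main}
For a reduced irreducible complex surface germ $(S,0)$ whose singular locus $\cC$ is a smooth curve, Whitney regularity and Zariski's discriminant criterion are equivalent.
\end{theorem}

\begin{proof}
Suppose first that $S$ is Whitney regular. Let $p$ be any transversal projection, written in adapted coordinates. We prove (\ref{unram}) in two steps. Put
$$\Omega=\{(x,y,z)\in S : y\ne0,\ |z|\le 2|y|\}.$$

\medskip
{\it Step 1: After shrinking $D$, the map $p$ is a local isomorphism at each point of $\Omega$, and the local graph $z=z(x,y)$ which describes $S$ there satisfies}
\begin{equation}\label{slow}
\left|\frac{\partial z}{\partial y}-\frac zy\right|\le\frac1{2\pi d}.
\end{equation}

Otherwise the assertion fails at points $P_k=(x_k,y_k,z_k)\in\Omega$ tending to $0$. Passing to a subsequence, we may assume that $z_k/y_k\to c$ and $T_{P_k}S\to T$. Condition $(a)$ gives $(1,0,0)\in T$. Condition $(b)$, with $Q_k=(x_k,0,0)$, gives $(0,1,c)\in T$. Thus $T$ is the graph of $(x,y)\mapsto yc$. It follows that $T_{P_k}S$ is a graph over the $(x,y)$-plane for large $k$, and that $\frac{\partial z}{\partial y}(P_k)\to c$. So the assertion holds at $P_k$ for large $k$, a contradiction.

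\medskip
{\it Step 2: Near $0$, every point of $S\cap\{y\neq0\}$ lies in $\Omega$.}

Fix $\epsilon>0$ smaller than the radius of $D$. By (\ref{adapted}) and the continuity of $\varphi$, there is $\delta>0$ such that
\begin{equation}\label{outer}
\varphi(a,y)<|y|\qquad\text{for } |a|<\delta,\ |y|=\epsilon.
\end{equation}
We claim that $\varphi(a,y)<2|y|$ for $|a|<\delta$ and $0<|y|\le\epsilon$.

Suppose this fails for some $a$, and choose $y_0$ of largest modulus $\rho$ at which it fails. Then $0<\rho<\epsilon$. By continuity, $\varphi(a,y)\le2|y|$ on the closed annulus $A=\{\rho\le|y|\le\epsilon\}$, with equality at $y_0$. Hence all the points of $S$ above $\{a\}\times A$ lie in $\Omega$. By Step 1 they form an unramified covering of $A$, with at most $d$ sheets.

Lift the exponential map from the strip $\log\rho\le\operatorname{Re}s\le\log\epsilon$ to this covering. We get a holomorphic map $s\mapsto(a,e^s,z(s))$, of period $2\pi i\kappa$ for some integer $1\le\kappa\le d$. We choose the lift so that $|z(s_0)|=2|y_0|$ at a point $s_0$ with $e^{s_0}=y_0$. The slope $g(s)=z(s)/e^s$ has the same period, and
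$$|g(s_0)|=2,\qquad |g'(s)|=\left|\frac{\partial z}{\partial y}-\frac zy\right|\le\frac1{2\pi d}.$$
By Cauchy's theorem and periodicity, the mean value
$$M=\frac1{2\pi\kappa}\int_0^{2\pi\kappa}g(s+i\theta)\,d\theta$$
does not depend on $s$. Computing it on the right edge of the strip gives $|M|<1$, by (\ref{outer}). Computing it at $s_0$ gives $|g(s_0)-M|\le 2\pi\kappa/(2\pi d)\le1$. Therefore $|g(s_0)|<2$, a contradiction.

Steps 1 and 2 give (\ref{unram}), so $S$ satisfies Zariski's criterion.

\bigskip
Suppose now that $S$ satisfies Zariski's criterion. Let $p$ be any transversal projection with a smooth discriminant. Take adapted coordinates, and shrink $D$ so that (\ref{unram}) holds on the whole representative.

\medskip
{\it Step 3: The critical locus of $p$ is $\cC$. Moreover, there are a disc $D'$ and a holomorphic bijection
$$n:D\times D'\to S,\qquad n(a,t)=(a,t^\nu,\zeta(a,t)),$$
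with $\zeta(a,0)=0$, which maps $\{t\ne0\}$ isomorphically onto $S\setminus\cC$.}

The set $S^*=S\cap\{y\ne0\}$ is a connected finite unramified covering of $D\times(D\setminus\{0\})$. It is therefore isomorphic to a covering $(a,t)\mapsto(a,t^\nu)$. This defines $n$ for $t\ne0$. The map $\zeta$ is bounded, so it extends holomorphically across $t=0$.

Since $S^*$ is dense, any point of $S$ above $(a,0)$ is a limit of points $n(a_k,t_k)$. Applying $p$ shows that $(a_k,t_k)\to(a,0)$, so this point is $n(a,0)$. Thus there is only one point above $(a,0)$, and it must be $(a,0,0)\in\cC$. Hence $\zeta(a,0)=0$ and $S^*=S\setminus\cC$, as required.

\medskip
{\it Step 4: Write $n(a,t)=(a,t^m\psi(a,t))$, with $\psi:D\times D'\to\C^{N-1}$ holomorphic and $m\ge1$ as large as possible. Then $\psi(0,0)\ne0$.}

The holomorphic vectors
$$u=\partial_an=(1,\ t^m\partial_a\psi),\qquad v=t^{1-m}\partial_tn=(0,\ m\psi+t\,\partial_t\psi)$$
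form a basis of $T_{n(a,t)}S$ when $t\ne0$. By the choice of $m$, there is $a_0\in D$ with $\psi(a_0,0)\ne0$. So $u$ and $v$ also span a plane at $(a_0,0)$.

Let $q:\C^N\to\C^2$ be a second generic projection, linear in the original coordinates. It is transversal, it has a smooth discriminant, and its differential is injective on that plane. Then the function
$$J=\det\big(dq(u),dq(v)\big)$$
is holomorphic on $D\times D'$, and $J(a_0,0)\ne0$. By Step 3 applied to $q$, the critical locus of $q$ near $0$ is $\cC$. So the zeros of $J$ near $(0,0)$ lie in $\{t=0\}$.

If $J(0,0)$ were zero, these zeros would form a curve, and $J(\cdot,0)$ would vanish identically on $D$. This contradicts $J(a_0,0)\neq0$. Hence $J(0,0)\ne0$, and in particular $v(0,0)=(0,m\psi(0,0))\ne0$.

\medskip
{\it Step 5: The surface is Whitney regular.}

Let $P_k=n(a_k,t_k)\in S\setminus\cC$ tend to $0$. Applying $p$ shows that $(a_k,t_k)\to(0,0)$. By Step 4, the vectors $(1,0)$ and $(0,\psi(0,0))$ span a plane $T$, and the tangent planes $T_{P_k}S=\langle u,v\rangle$ converge to it. Since $T$ contains $T_0\cC$, condition $(a)$ holds.

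For $Q_k=(b_k,0)\in\cC$, the vector
$$P_k-Q_k=(a_k-b_k,\ t_k^m\psi(a_k,t_k))$$
lies in the plane spanned by $(1,0)$ and $(0,\psi(a_k,t_k))$. These planes also converge to $T$, so condition $(b)$ holds.
\end{proof}

\begin{remark}
1) Several ingredients are classical. Step 3 is the Puiseux theorem with a parameter (see \cite{Stutz1} and \cite[Theorem 1.1]{Parusinski}), and an equivalent normal form is used in \cite{FSS}. Step 4 is an explicit instance of the known link between empty polar curves and finiteness of the Nash modification; compare \cite{Teissier,BGR}. Step 5 is the usual computation with a parametrization, as in \cite[Example 2.4]{FSS} and \cite[Theorem 4.7]{SS}.

2) The bound in Step 2 is a form of Hironaka's equimultiplicity theorem \cite{Hironaka} in the present setting. Averaging over circles is a familiar device in estimates for long holomorphic cylinders; compare \cite[Section 4.7]{MS}. We know of no earlier application of it to Whitney's conditions.

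3) The proof also works for an irreducible germ of dimension $r+1$ whose singular locus is smooth of dimension $r$, with projections to $\C^{r+1}$. One lets $x$ and $a$ vary in a polydisc of $\C^r$ and replaces $u$ by the $r$ vectors $\partial n/\partial a_j$. In Step 4, the zeros of $J$ then form a hypersurface instead of a curve.
\end{remark}

\section{Normalization and multiplicity}

In \cite{FSS}, the constancy of the multiplicity and the absence of a polar curve on a Whitney regular surface are taken from Teissier's theorem. Here they are consequences of the proof, as is the irreducible case of \cite[Corollary 4.1]{FSS}.

\begin{corollary}
Let $(S,0)$ be as in Theorem \ref{main} and Whitney regular, and let $p$ be any transversal projection. Then the critical locus of $p$ is $\cC$, and in adapted coordinates the normalization of $S$ is a bijection
$$(\C^2,0)\to(S,0),\qquad (a,t)\mapsto(a,\ t^\nu,\ t^\nu h(a,t)),$$
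with $h$ holomorphic. The multiplicity of $S$ is $\nu$ at every point of $\cC$ near $0$.
\end{corollary}

\begin{proof}
By Steps 1 and 2, the discriminant of $p$ is smooth, so Step 3 applies. The map $n$ is finite and bimeromorphic and has a smooth source, so it is the normalization. Step 2 gives $|\zeta|\le2|t|^\nu$ near the origin, so $h=\zeta/t^\nu$ is holomorphic.

The inequality $|z|\le2|y|$ also shows that $p$ is transversal at every point of $\cC$ near $0$. The multiplicity at such a point is then the local degree of $p$ \cite[Section 11]{Chirka}, which is $\nu$.
\end{proof}

\end{document}
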